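\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\kk}{\Bbbk}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{theoA}{Theorem A}

\title{A short proof of Marin's theorem\\ on the Lie algebra of transpositions}
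\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent {\bf R\'esum\'e.} Marin a d\'etermin\'e la structure de l'alg\`ebre de
Lie engendr\'ee par les transpositions dans l'alg\`ebre du groupe sym\'etrique.
Nous red\'emontrons son th\'eor\`eme par un argument de multiplicit\'e un, sans
estimation de rang et sans la classification des alg\`ebres de Lie simples.

\bigskip

\noindent {\bf Abstract.} Marin found the structure of the Lie algebra generated
by the transpositions in the group algebra of the symmetric group. We prove his
theorem again by a multiplicity one argument. The proof works directly over any
field of characteristic zero, and needs neither rank estimates nor the
classification of simple Lie algebras.

\section{Motivations}

Under the commutator bracket, the transpositions generate a Lie subalgebra $\g_n$
of the group algebra of $\Sym_n$. In \cite{M07}, Marin showed that its derived
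algebra is an explicit product of special linear, orthogonal and symplectic Lie
algebras (Theorem A below). From this he deduced the Zariski closure of the braid
group in the generic Iwahori--Hecke algebra of type A.

His proof is an induction on $n$ which first identifies the image of $\g_n$ in
each irreducible representation. It bounds the rank of this image from below,
with separate dimension estimates for the diagrams $[a+2,2,1^b]$. It then shows
that the derived image is simple, and recognizes it in a list of small
representations drawn from the Cartan classification and Weyl's formula. A further
step shows that the resulting ideals are distinct. The cases $n\le 6$ and the
two-row diagrams are imported from \cite{M03}. The extension to reflection groups
\cite{M09} also proceeds one representation at a time, and the super analogue
\cite{DK} rests on a case analysis in Gelfand--Zeitlin bases.

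Here we work in the whole group algebra at once. Cut it into blocks by the central
idempotents of $\Sym_{n-1}$. Two distinct diagrams of size $n-1$ lie in at most one
diagram of size $n$, so an off-diagonal block belongs to a single irreducible
representation. Away from the hooks, the skew part of such a block is a simple
$\g'_{n-1}$-module which occurs only once among the skew elements. The
transposition $(n-1\ n)$ has a nonzero component in it, so $\g_n$ contains it.
These blocks generate the expected simple factors, except those of the rectangles,
which follow by subtraction. The factors are thus found inside $\g_n$, and their
independence needs no separate proof. The induction starts at $n=4$.

Related ideas appear in earlier work. Kuperberg \cite{K} proves the density of a
Jones representation by decomposing its adjoint module, without multiplicities,
under a smaller braid group. Generating a special unitary algebra inductively from
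smaller blocks is a familiar method in quantum computation: see \cite{KBLW} for
two-row diagrams, and \cite{HLM} for a generating set larger than the
transpositions. The easy half of Theorem A, namely the embedding $\phi_n$ and
Proposition~\ref{simple}, is taken from \cite{M07,M09} and reproved here for
completeness. Our contribution is the proof of surjectivity.

Section 2 states the theorem. Sections 3 and 4 collect the standard facts that we
use, Section 5 constructs the embedding, and Section 6 proves that it is onto.

\section{Main result}

\subsection{Notation}

Let $\kk$ be a field of characteristic $0$. We identify a partition $\la\vdash n$
with its Young diagram, and write $\la'$ for its transpose. The corresponding
simple $\kk\Sym_n$-module is $V_\la$, with action $\rho_\la$, and $\eps$ is the
sign character. We put $\alpha=[n-1,1]$.

The \emph{hooks} are the partitions $[n-r,1^r]$, $0\le r\le n-1$. The other
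partitions, that is those containing $[2,2]$, are called \emph{proper}. As in
\cite{M07}, $E_n$ is the set of proper $\la\vdash n$ with $\la\ne\la'$, $F_n$ is
the set of proper $\la\vdash n$ with $\la=\la'$, and $E_n/{\sim}$ contains one
member of each pair $\{\la,\la'\}\subset E_n$.

If $\la=\la'$, then $V_\la$ carries a nondegenerate bilinear form, unique up to a
scalar, such that $(gu|gv)=\eps(g)(u|v)$ for all $g\in\Sym_n$ (see
Section~\ref{inv}). Its Lie algebra of infinitesimal isometries is denoted by
$\osp(V_\la)$. By uniqueness, this is the algebra $\osp(\la)$ of
\cite[\S 5.2]{M07}.

\subsection{The Lie algebra of transpositions}

For $n\ge3$, let $\g_n\subset\kk\Sym_n$ be the Lie algebra generated by the
transpositions, and let $\g'_n=[\g_n,\g_n]$. The following is essentially
\cite[Proposition 2]{M07}.

\begin{prop}\label{simple}
Each $V_\la$ is an absolutely simple $\g'_n$-module. If $\dim V_\la>1$ and
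$V_\la\simeq V_\kappa$ as $\g'_n$-modules, then $\la=\kappa$.
\end{prop}

\begin{proof}
For transpositions $s,t$ we have $[s,[s,t]]=2(t-sts)$. As the transpositions are
conjugate and generate $\Sym_n$, they are all congruent modulo $\g'_n$. Hence
$s-z\in\g'_n$, where $z$ is the average of the transpositions. The element $z$ is
central, so it acts on $V_\la$ by a scalar. Therefore $\rho_\la(\g'_n)$ and $\Id$
generate the associative algebra $\rho_\la(\kk\Sym_n)=\End(V_\la)$.

Now identify $V_\kappa$ with $V_\la$ by an isomorphism of $\g'_n$-modules. Then
$\rho_\kappa(s)=\rho_\la(s)+c$ for every transposition $s$, with $c\in\kk$
independent of $s$. Squaring gives $c\,(2\rho_\la(s)+c)=0$. Since $\dim V_\la>1$,
the $\rho_\la(s)$ are not all scalar. So $c=0$ and $\kappa=\la$.
\end{proof}

\subsection{Statement of Theorem A}

\begin{theoA}[Marin]
For every $n\ge3$, the representations $\rho_\alpha$ and $\rho_\la$ define an
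isomorphism
\[
\phi_n:\ \g'_n\ \longrightarrow\ \fsl(V_\alpha)\times
\prod_{\la\in E_n/\sim}\fsl(V_\la)\times\prod_{\la\in F_n}\osp(V_\la),
\]
where $\fsl(V_\alpha)\simeq\fsl_{n-1}(\kk)$. The $\g'_n$-modules $V_\la$ of
dimension greater than $1$ are pairwise non-isomorphic.
\end{theoA}

The last assertion is contained in Proposition~\ref{simple}. The condition on the
dimension, implicit in \cite{M07}, only sets aside $[n]$ and $[1^n]$, on which any
derived algebra acts by zero.

\section{Preliminaries on Young diagrams}

Let $P(\la)$ be the set of diagrams obtained from $\la$ by removing one box. It
has a single element exactly when $\la$ is a rectangle.

\begin{lemma}\label{diag}
Let $\la$ be a proper partition of $n\ge5$.
\begin{enumerate}
\item $\la$ contains $[3,2]$ or $[2,2,1]$.
\item If $\mu,\nu\in P(\la)$ are distinct, then $\la=\mu\cup\nu$. Both $\mu$ and
$\nu$ contain $[2,1]$, and at most one of them is a hook.
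\item If $\la$ is a rectangle and $P(\la)=\{\mu\}$, then $\mu$ is proper and $\la$
is the only rectangle of size $n$ containing $\mu$. Moreover $\mu=\mu'$ if and
only if $\la=\la'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The diagram $\la$ is built from $[2,2]$ by adding boxes one at a time, which gives
(1). In (2), $\mu\cup\nu$ lies in $\la$ and has more than $n-1$ boxes. The only box
of $[2,2]$ that may be removable from $\la$ is the one in position $(2,2)$, and
only its removal can produce a hook. In (3), $\la=[a^b]$ with $a,b\ge2$ and
$(a,b)\ne(2,2)$. So $\mu=[a^{b-1},a-1]$ is proper, its first row has length $a$ and
its first column has length $b$. The claims follow.
\end{proof}

\section{Preliminaries on the representations of $\Sym_n$}

\subsection{Classical facts}

We use the following facts, for which see \cite[Lecture 4]{FH}.
\begin{itemize}
\item The $V_\la$ are absolutely simple, and
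$\kk\Sym_n=\prod_{\la\vdash n}\End(V_\la)$. We regard each $\End(V_\la)$ as an
ideal of $\kk\Sym_n$, with unit $e_\la$.
\item (Branching rule.) The restriction of $V_\la$ to $\Sym_{n-1}$ is
$\bigoplus_{\mu\in P(\la)}V_\mu$.
\item $V_{\la'}\simeq V_\la^*\otimes\eps$.
\item $V_{[n-r,1^r]}\simeq\Lambda^rV_\alpha$, where
$V_\alpha=\{x\in\kk^n\mid\sum x_i=0\}$.
\end{itemize}
By the branching rule, $\dim V_\la\ge2$ if $\la$ contains $[2,1]$. By the same rule
and Lemma~\ref{diag}(1),
\begin{equation}\label{five}
\dim V_\la\ge \dim V_{[3,2]}=\dim V_{[2,2,1]}=5\qquad
\text{for every proper }\la\ne[2,2].
\end{equation}

From Lie theory we need three textbook facts. The algebras $\fsl_N$ and $\fsp_N$
for $N\ge2$, and $\so_N$ for $N\ge5$, are simple. The $\fsl(V)$-modules $S^2V$ and
$\Lambda^2V$ are simple for $\dim V\ge2$. The tensor product of absolutely simple
modules over two Lie algebras is a simple module over their product.

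\subsection{An involution and bilinear forms}\label{inv}

Let $x\mapsto x^\dagger$ be the linear anti-involution of $\kk\Sym_n$ given by
$g^\dagger=\eps(g)g^{-1}$ for $g\in\Sym_n$. It is compatible with the inclusion
$\Sym_{n-1}\subset\Sym_n$. The \emph{skew} elements form a Lie algebra
\[
\fu_n=\{x\in\kk\Sym_n\mid x^\dagger=-x\}.
\]
It contains the transpositions, so $\g_n\subset\fu_n$.

Since $V_{\la'}\simeq V_\la^*\otimes\eps$, there is a perfect pairing
$V_\la\times V_{\la'}\to\kk$ with $(gu|gv)=\eps(g)(u|v)$, that is
\[
(xu|v)=(u|x^\dagger v)\qquad\text{for all }x\in\kk\Sym_n .
\]
It is unique up to a scalar by Schur's lemma. It follows that $\dagger$ maps
$\End(V_\la)$ onto $\End(V_{\la'})$ by transposition, that
$e_\la^\dagger=e_{\la'}$, and that $V_\la^*\simeq V_{\la'}$ as $\fu_n$-modules. If
$\la=\la'$, uniqueness forces the form to be symmetric or alternating.

\section{Factorizations}

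\subsection{The Lie algebras $\fs_\la$}

For a proper $\la\vdash n$, define $\fs_\la=\fs_{\la'}\subset\fu_n$ by
\[
\fs_\la=\{x-x^\dagger\mid x\in\fsl(V_\la)\}\ \text{ if }\la\in E_n,\qquad
\fs_\la=\fu_n\cap\End(V_\la)\ \text{ if }\la\in F_n.
\]
Equivalently, $\fs_\la$ consists of the skew elements that have trace zero on
$V_\la$ and annihilate $V_\kappa$ for all $\kappa\ne\la,\la'$. The map $\rho_\la$
identifies $\fs_\la$ with $\fsl(V_\la)$ in the first case, and with $\osp(V_\la)$
in the second.

\emph{Each $\fs_\la$ is simple.} For $\la\ne[2,2]$ this follows from \eqref{five}.
On the plane $V_{[2,2]}$ a transposition is a non-scalar involution, so it has
determinant $-1$. The form is therefore the determinant, and
$\osp(V_{[2,2]})=\fsl(V_{[2,2]})$.

\subsection{Hooks}

For $y\in\gl(V_\alpha)$, let $\Delta_r(y)$ be the action of $y$ on
$\Lambda^rV_\alpha=V_{[n-r,1^r]}$ as a derivation. Put
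\[
\fa_n=\Big\{\sum_{r=0}^{n-1}\Delta_r(y)\ \Big|\ y\in\fsl(V_\alpha)\Big\}
\subset\prod_{r=0}^{n-1}\End(V_{[n-r,1^r]})\subset\kk\Sym_n .
\]
The map $\rho_\alpha$ identifies $\fa_n$ with $\fsl(V_\alpha)$.

\begin{lemma}\label{hooks}
We have $\rho_\alpha(\g'_n)=\fsl(V_\alpha)$, and
$\rho_{[n-r,1^r]}(x)=\Delta_r(\rho_\alpha(x))$ for all $x\in\g'_n$.
\end{lemma}

\begin{proof}
Give $V_\alpha$ the standard scalar product. The self-adjoint operator $1-(i\ j)$
corresponds to the quadratic form $(x_i-x_j)^2$. In the coordinates $y_i=x_i-x_n$
these forms are the $y_i^2$ and the $(y_i-y_j)^2$, which span all quadratic forms.
So the Lie algebra $\rho_\alpha(\g_n)+\kk\,\Id$ contains every self-adjoint
operator. In an orthogonal basis it thus contains $E_{ii}$, an operator
$E_{ij}+cE_{ji}$ for each $i\neq j$, and their bracket $E_{ij}-cE_{ji}$. Hence it
is $\gl(V_\alpha)$, and its derived algebra $\rho_\alpha(\g'_n)$ is
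$\fsl(V_\alpha)$.

A transposition $s$ has eigenvalues $-1,1,\dots,1$ on $V_\alpha$. Take a wedge of
$r$ vectors of an eigenbasis. If it involves the first vector, then $s$ acts on it
by $-1$ and $\Delta_r(\rho_\alpha(s))$ by $r-2$. Otherwise they act by $1$ and
$r$. Thus $\rho_{[n-r,1^r]}(s)=\Delta_r(\rho_\alpha(s))-(r-1)\Id$, and the scalar
disappears in brackets.
\end{proof}

\subsection{The embedding}

An element of $\g'_n$ is skew and has trace zero on every $V_\la$. Together with
Lemma~\ref{hooks}, this gives
\begin{equation}\label{upper}
\g'_n\ \subset\ \LL_n:=\fa_n\oplus\bigoplus_{\la\in (E_n/\sim)\,\cup\,F_n}\fs_\la .
\end{equation}
The representations $\rho_\alpha$ and $\rho_\la$ identify $\LL_n$ with the target
of $\phi_n$. So $\phi_n$ is well defined and injective, and it remains to show that
$\g'_n=\LL_n$. For this it is enough to prove
\[
(\mathrm{H}_n)\qquad\qquad \fs_\la\subset\g_n\ \text{ for every proper }\la\vdash n.
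\]
Indeed, $(\mathrm{H}_n)$ gives $\fs_\la=[\fs_\la,\fs_\la]\subset\g'_n$, and
$\g'_n$ projects onto $\fa_n$ by Lemma~\ref{hooks}.

\section{Proof of Theorem A}

\subsection{Small cases and the induction hypothesis}

There is no proper partition of $3$, so $(\mathrm{H}_3)$ holds. For $n=4$ we have
$\g'_4\subset\fa_4\oplus\fs_{[2,2]}\simeq\fsl_3\times\fsl_2$. Both projections of
$\g'_4$ are onto, by Lemma~\ref{hooks} for $n=4$ and $n=3$, because $V_{[2,2]}$
restricts to $V_{[2,1]}$. So $\g'_4\cap\fs_{[2,2]}$ is an ideal of $\fs_{[2,2]}$.
If it were zero, then $\g'_4\simeq\fsl_3$ would have $\fsl_2$ as a quotient, which
is impossible. This proves $(\mathrm{H}_4)$.

From now on $n\ge5$ and $(\mathrm{H}_{n-1})$ is assumed. Put
$\h=\g'_{n-1}=\LL_{n-1}$. For $\sigma\vdash n-1$, let $\h_\sigma=\h_{\sigma'}$ be
$\fs_\sigma$ if $\sigma$ is proper, and $\fa_{n-1}$ if $\sigma$ is a hook. These
are the simple ideals of $\h$, and all of them except $\h_\sigma$ annihilate
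$V_\sigma$. By Proposition~\ref{simple}, $V_\sigma$ is an absolutely simple
$\h_\sigma$-module.

\subsection{Blocks}

Let $\h$ act on $\kk\Sym_n$ by the bracket, so that $\g_n$ and $\fu_n$ are
submodules. For $\sigma,\tau\vdash n-1$ put
\[
A_{\sigma\tau}=e_\sigma\,(\kk\Sym_n)\,e_\tau,\qquad
M_{\sigma\tau}=\{x-x^\dagger\mid x\in A_{\sigma\tau}\}.
\]
By the branching rule, $A_{\sigma\tau}$ is the direct sum of one copy of
$\Hom(V_\tau,V_\sigma)\simeq V_\sigma\otimes V_{\tau'}$ for each $\la\vdash n$ with
$\sigma,\tau\in P(\la)$. The map $x\mapsto x-x^\dagger$ commutes with the action
of $\h$, because $\h$ consists of skew elements. So $M_{\sigma\tau}$ is a quotient
of a sum of copies of $V_\sigma\otimes V_{\tau'}$.

The algebra $\kk\Sym_n$ is the direct sum of the $A_{\sigma\tau}$, and
$A_{\sigma\tau}^\dagger=A_{\tau'\sigma'}$. Hence $M_{\sigma\tau}=M_{\tau'\sigma'}$
and
\begin{equation}\label{dec}
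\fu_n=\bigoplus M_{\sigma\tau},
\end{equation}
with one summand for each orbit of $(\sigma,\tau)\mapsto(\tau',\sigma')$.

Let $\la\vdash n$ be proper, and let $\mu,\nu\in P(\la)$ be distinct. Since
$\la=\mu\cup\nu$ is determined by $\mu$ and $\nu$, the block $A_{\mu\nu}$ is a
single copy of $\Hom(V_\nu,V_\mu)$, lying off the diagonal of $\End(V_\la)$. In
particular $M_{\mu\nu}\subset\fs_\la$.

\begin{lemma}[Multiplicity one]\label{one}
For such $\mu,\nu$, the $\h$-module $M_{\mu\nu}$ is simple, and it is not a
composition factor of any other summand of \eqref{dec}.
\end{lemma}

\begin{proof}
Write $M=M_{\mu\nu}$. In each of the two cases below we show that $M$ is simple,
and that it can be a composition factor of $V_\sigma\otimes V_{\tau'}$ only if
$(\sigma,\tau)$ is $(\mu,\nu)$ or $(\nu',\mu')$.

\smallskip
\emph{Case $\nu\ne\mu'$.} Then $A_{\mu\nu}$ and $A_{\mu\nu}^\dagger$ are different
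blocks, so $M\simeq A_{\mu\nu}\simeq V_\mu\otimes V_{\nu'}$. By
Lemma~\ref{diag}(2), both tensor factors have dimension at least $2$, and
$\mu,\nu$ are not both hooks. Thus $\h_\mu\ne\h_\nu$. So $M$ is simple, and both of
these ideals act nontrivially on it.

Suppose that $M$ is a composition factor of $V_\sigma\otimes V_{\tau'}$. Then
$\{\h_\sigma,\h_\tau\}=\{\h_\mu,\h_\nu\}$. After replacing $(\sigma,\tau)$ by
$(\tau',\sigma')$ if necessary, $\h_\sigma=\h_\mu$ and $\h_\tau=\h_\nu$. As
$\h_\mu$-modules, $M$ is a sum of copies of $V_\mu$ and
$V_\sigma\otimes V_{\tau'}$ is a sum of copies of $V_\sigma$. So
$V_\sigma\simeq V_\mu$ over $\h_\mu$, hence over $\h$, and
Proposition~\ref{simple} gives $\sigma=\mu$. The same argument with $\h_\nu$ gives
$\tau'=\nu'$.

\smallskip
\emph{Case $\nu=\mu'$.} Then $\la=\mu\cup\mu'$ equals $\la'$. By
Lemma~\ref{diag}(2) we have $\mu\in E_{n-1}$. So $\h_\mu\simeq\fsl(V_\mu)$, and
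$N=\dim V_\mu$ is at least $5$ by \eqref{five}. Identify $V_\la\otimes V_\la$ with
$\End(V_\la)$ by sending $u\otimes v$ to $w\mapsto(v|w)u$. This respects the action
of $\h$, turns $\dagger$ into plus or minus the flip, and turns $A_{\mu\mu'}$ into
$V_\mu\otimes V_\mu$. Hence $M$ is $\Lambda^2V_\mu$ or $S^2V_\mu$, and is simple.

Let $h\in\h_\mu$ act on $V_\mu$ as $\mathrm{diag}(1,\dots,1,1-N)$. The eigenvalues
of $h$ are integers congruent modulo $N$ to $1$ on $V_\mu$, to $-1$ on $V_{\mu'}$,
and to $0$ on every other $V_\sigma$. On $M$ they are therefore congruent to $2$.
On $V_\sigma\otimes V_{\tau'}$ with $(\sigma,\tau)\ne(\mu,\mu')$ they are congruent
to $-2$, $-1$, $0$ or $1$. As $N\ge5$, $M$ is not a composition factor of the
latter module.
\end{proof}

\begin{prop}\label{blocks}
If $\la\vdash n$ is proper and $\mu,\nu\in P(\la)$ are distinct, then
$M_{\mu\nu}\subset\g_n$.
\end{prop}

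\begin{proof}
Let $s=(n-1\ n)$, so that $\Sym_n=\Sym_{n-1}\cup\Sym_{n-1}\,s\,\Sym_{n-1}$. The
idempotents $e_\mu,e_\nu$ commute with $\Sym_{n-1}$ and $e_\mu e_\nu=0$. Thus
$e_\mu s e_\nu=0$ would imply $A_{\mu\nu}=0$, which is false. So $s\in\g_n$ has a
nonzero component in the summand $M_{\mu\nu}$ of \eqref{dec}. As $M_{\mu\nu}$ is
simple, the $\h$-module $\g_n$ projects onto it.

If $\g_n\cap M_{\mu\nu}$ were zero, $\g_n$ would embed in the sum of the other
summands. That sum would then have $M_{\mu\nu}$ as a composition factor, contrary
to Lemma~\ref{one}. So the intersection is nonzero, and by simplicity it is
$M_{\mu\nu}$.
\end{proof}

\subsection{Conclusion of the proof}

Let $\la\vdash n$ be proper. We show that $\fs_\la\subset\g_n$.

\paragraph{Non-rectangular diagrams.}
Identify $\fs_\la$ with $\fsl(V_\la)$ or $\osp(V_\la)$, and view its elements as
block matrices for $V_\la=\bigoplus_{\mu\in P(\la)}V_\mu$. Then
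$\fs_\la=\fd\oplus\fm$, where $\fd$ consists of the block diagonal elements and
$\fm$ is the sum of the $M_{\mu\nu}$ for distinct $\mu,\nu\in P(\la)$, that is the
space of elements with zero diagonal blocks. (When $\la=\la'$, this uses that
$\dagger$ permutes the diagonal blocks among themselves, and likewise the
off-diagonal ones.) Since $P(\la)$ has at least two elements, $\fm\ne0$.

We have $[\fd,\fm]\subset\fm$. The subalgebra generated by $\fm$ is therefore
normalized by both $\fd$ and $\fm$, so it is a nonzero ideal of the simple algebra
$\fs_\la$. Thus $\fm$ generates $\fs_\la$, and $\fm\subset\g_n$ by
Proposition~\ref{blocks}.

\paragraph{Rectangles.}
Let $P(\la)=\{\mu\}$. By Lemma~\ref{diag}(3), $\mu$ is proper, so
$\fs_\mu\subset\g'_{n-1}\subset\g'_n\subset\LL_n$. An element $x\in\fs_\mu$
annihilates $V_\kappa$, for $\kappa\vdash n$, unless $\kappa$ contains $\mu$ or
$\mu'$. Such a $\kappa$ is proper, and it is not a rectangle unless
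$\kappa\in\{\la,\la'\}$. By the previous case, all the components of $x$ in
\eqref{upper} other than its component in $\fs_\la$ belong to $\g_n$. Hence this
last component belongs to $\g_n$ too.

Finally, $\fs_\mu$ projects onto $\fs_\la$. Indeed $V_\la=V_\mu$, and $\la=\la'$
exactly when $\mu=\mu'$, in which case the two bilinear forms are proportional by
uniqueness. So $\fs_\la\subset\g_n$.

\medskip
This establishes $(\mathrm{H}_n)$, and Theorem A follows by induction. \qed

\end{document}
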